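\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{section}

\newcommand{\T}{\mathscr{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Id}{\mathrm{Id}}
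\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Invariance of quantum rings: a proof by residues]
{Invariance of Quantum Rings under Ordinary Flops:\\ A proof by residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Lin and Wang proved that ordinary flops of splitting type preserve the big
quantum ring up to analytic continuation, and with Qu they removed the splitting
assumption. We give a short proof which treats all ordinary flops at once.

The two sides of the flop are fixed divisors in a master space with a
$\C^\times$ action. Expanding its $J$ function in falling factorials gives a
point on the Lagrangian cone of each side. One residue computation compares the
two points, and a Birkhoff factorization finishes the proof.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}
An ordinary flop induces an isometry of cohomology groups which usually changes
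the cup product. The quantum product is preserved, once the Novikov variable of
the flopped curves is continued analytically. This was shown by Li and Ruan
\cite{LR} for threefolds and by Lee, Lin and Wang \cite{LLW} for simple flops.
Over an arbitrary smooth base it is the main theorem of \cite{LLW2}
(Theorem~0.3 there), where the two bundles defining the flop are assumed to
split. Lee, Lin, Qu and Wang \cite{LLQW} then reduced the general case to that
one.

Their proof has many stages. In \cite{LLW1} the extremal invariants are
computed, and the problem is reduced to local models by degeneration and
reconstruction. In \cite{LLW2} the local models are treated with Brown's mirror
theorem \cite{Br}, a Picard--Fuchs system and a quantum Leray--Hirsch theorem.
We know of no other proof. For crepant variations of GIT quotients, Gonz\'alez
and Woodward \cite{GW} compare graph potentials composed with quantum Kirwan
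maps. Gu, Yu and Yu \cite{GYY} extend Iritani's work on blowups \cite{Ir2} to
GIT flips, but their statement for flops is a reformulation of the theorem of
Lee, Lin, Qu and Wang.

The proof below works directly with the global flop and uses none of these
stages. Beyond the basic axioms, it quotes three results of Gromov--Witten
theory: virtual localization, Givental's description of the Lagrangian cone, and
quantum Riemann--Roch for one line bundle. All three already enter the proof of
Brown's theorem. No Gromov--Witten invariant has to be computed.

\begin{conventions}
We work over $\C$ and in genus zero. Cohomology has complex coefficients, and
degree means half the real degree. Odd classes are allowed, with
supercommuting coordinates and the usual sign rule. Curve classes are taken
modulo numerical equivalence. Products are directed:
$\prod_{c=i}^{j}=\prod_{c\le j}/\prod_{c<i}$ for all $i,j\in\Z$.
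\end{conventions}

\subsection{Outline of the contents}

\subsubsection{Ordinary flops}
Let $X$ be a smooth projective variety and $\psi\colon X\to\bar X$ a birational
morphism onto a normal projective variety. Assume that the exceptional locus is
a bundle $Z=P_S(F)\to S\subset\bar X$ with fiber $P^r$, $r\ge1$, over a smooth
variety $S$, and that $N_{Z/X}=\mathscr O(-1)\otimes\psi^*F'$ with $F'$ of rank
$r+1$. Let $\phi\colon Y\to X$ be the blowup along $Z$, and let
$\phi'\colon Y\to X'$ contract the exceptional divisor onto $Z'=P_S(F')$. Then
$X\dashrightarrow X'$ is an \emph{ordinary $P^r$ flop}. It is of
\emph{splitting type} if $F$ and $F'$ are sums of line bundles; we do not assume
this. Let $\ell$, $\ell'$ be the classes of lines in the fibers of $Z$, $Z'$,
and put
\[
 \T=\phi'_*\phi^*\colon H(X)\to H(X'),\qquad \epsilon=(-1)^{r+1}.
\]

\subsubsection{Two $I$ functions from one $J$ function}
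In \S\ref{s:master} we construct a space $W$ with an action of $T=\C^\times$,
whose fixed components are the divisors $X$, $X'$ and a gerbe over $S$. Let $u$
be the equivariant normal class of $X$. The restriction to $X$ of the $J$
function of $W$ is a combination of the falling factorials
\begin{equation}\label{e:fall}
 e_n(u)=\prod_{c=1-n}^{0}(u+cz),\qquad n\in\Z .
\end{equation}
Thus $e_2=u(u-z)$ and $e_{-2}=1/((u+z)(u+2z))$. We define $I$ by substituting
$p^ne^{p/z}$ for $e_n(u)$, where $p$ is a new variable. We define $I'$ in the
same way on $X'$.

The series $I$ and $I'$ lie on the Lagrangian cones of $X$ and $X'$, and a
degree count determines their initial terms (Theorem~\ref{t:I}).

\subsubsection{The residue identity and the conclusion of the proof}
An equivariant count of sections of a $W$-bundle over $P^1$ is a polynomial in
the equivariant parameter, so its residue vanishes. Under localization, $X$ and
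$X'$ contribute the pairings $(I,I)$ and $-(I',I')$. Since $F$ and $F'$ have the
same rank, the contribution of $S$ is a quasi-polynomial in the degree of the
bundle. This says precisely that the two pairings are expansions of the same
rational functions (Theorem~\ref{t:res}). Birkhoff factorization recovers the
quantum products from the pairings and gives the following result.

\begin{theorem}[Quantum invariance]\label{t:main}
For every ordinary flop, $\T$ is an isometry for the Poincar\'e pairings. For
$n\ge3$, $\alpha_1,\dots,\alpha_n\in H(X)$ and $\beta\in N_1(X)$, the series
\[
 \sum_{d\in\Z}\langle\alpha_1,\dots,\alpha_n\rangle^X_{\beta+d\ell}\,q^d
 \qquad\text{and}\qquad
 \sum_{d\in\Z}\langle\T\alpha_1,\dots,\T\alpha_n\rangle^{X'}_{\T\beta-d\ell'}\,q^d
\]
are the expansions at $q=0$ and at $q=\infty$ of one element of
$\C[q^{\pm1},(1-\epsilon q)^{-1}]$.

Hence $\T$, extended by $q^\beta\mapsto q^{\T\beta}$, identifies the big quantum
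rings of $X$ and $X'$ after analytic continuation in $q^\ell$.
\end{theorem}

\subsection{Credits}
The master space is that of Thaddeus \cite{Th}; master spaces are applied to
quantum cohomology in \cite{GW,Ir2,GYY}. The series $I$ is Iritani's discrete
Fourier transform (Remark~\ref{r:FT}). When $W$ is a variety, the fact that $I$
lies on the cone is his theorem \cite[Theorem~1.13]{Ir2}. We reprove it, with an
identity for falling factorials in place of stationary phase; the flow used in
that proof comes from \cite{CG,CCIT}. The localization in Lemma~\ref{l:loc}
follows \cite{Gi1,Br,FL}, and the one in \S\ref{s:res} is the computation behind
shift operators \cite{BMO,Ir1}. The degree bound in Lemma~\ref{l:lift} is a
cohomological analogue of the windows of \cite{Se}.

That a crepant wall contributes a residue which depends polynomially on the
degree is an idea of Gonz\'alez and Woodward \cite{GW}. Birkhoff factorization
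carries the analytic continuation already in \cite{LLW2}, and it is used for
reconstruction from initial conditions in \cite{IK,Ir2}. What we add is the
residue identity for $I$ and $I'$, and the observation that it implies the whole
theorem once the insertions are lifted as in Lemma~\ref{l:lift}.

\section{The Lagrangian cone and falling factorials}\label{s:cone}

In this section $X$ is any smooth projective variety, $L$ is a line bundle on
it, and $\rho=c_1(L)$. We state the facts to be quoted and then show how to pass
from the $L$-twisted theory to the untwisted one.

\subsection{The quoted results}
Let $R$ be an inverse limit of finite dimensional local $\C$-algebras, with
Novikov variables $q^\beta\in R$ given by a continuous local homomorphism from
the Novikov ring. Congruences in this subsection are modulo the maximal ideal.
Let $\cH$ and $\cH_+$ be the completions of $H(X)\otimes R[z^{\pm1}]$ and
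$H(X)\otimes R[z]$, and put
\[
 (f,g)_X=\int_X f(z)\,g(-z).
\]
An element $f\equiv1$ of $\cH$ is \emph{on the cone} if
\begin{equation}\label{e:cone}
 zf=z+\bt(z)+\sum_{\beta,n}\frac{q^\beta}{n!}\,\ev_{1*}
 \left(\frac{\prod_{i=2}^{n+1}\ev_i^*\bt(-\psi_i)}{z-\psi_1}
 \cap[\Mbar_{0,n+1}(X,\beta)]^{\vir}\right),
\end{equation}
where $z+\bt(z)$ is the part of $zf$ in $\cH_+$. We write this equation as
$\cE(f)=0$.

The solution with $\bt=\sigma$ independent of $z$ is the $J$ function
$J(\sigma)=1+\sigma/z+O(z^{-2})$. Define the operator $M(\sigma)$ by
$M(\sigma)\alpha=z\p_\alpha J(\sigma)$. Let $\Phi(\sigma)$ be the Hessian of the
genus zero potential, viewed as an operator through the Poincar\'e pairing. The
following is standard; see \cite{Gi1,Gi2} and \cite[Appendix~B]{CCIT}.

\begin{itemize}
\item[(C1)] We have $M=\Id+\Phi/z+O(z^{-2})$, $M1=J$ and $(Mf,Mg)_X=(f,g)_X$.
Moreover
\[
 z\p_\alpha M=M\circ(\alpha\,*_\sigma),\qquad
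 (z\vartheta_\rho+\rho)M=M\circ(\rho\,*_\sigma),
\]
where $\vartheta_\rho q^\beta=(\rho\cdot\beta)q^\beta$.
\item[(C2)] An element $f\equiv1$ is on the cone if and only if $f=M(\sigma)w$
with $\sigma\equiv0$ and $w\in\cH_+$. The kernel of the differential of $\cE$ at
$f$ is then $z^{-1}M(\sigma)\cH_+$.
\end{itemize}
In particular, the cone is stable under multiplication by $e^{b/z}$ for
$b\equiv0$ in $R$, and by scalar elements of $\cH_+$ congruent to $1$.

Suppose that $\lambda^{-1}$ is an element of the maximal ideal of $R$. Let $\bc$
be the multiplicative class whose value on a line bundle with first Chern class
$h$ is $(1+h/\lambda)^{-1}$. Let $L_\beta$ be the virtual bundle on
$\Mbar_{0,n+1}(X,\beta)$ with fiber $R\Gamma(C,L)$; its rank is
$\rho\cdot\beta+1$. The \emph{twisted cone} is defined by \eqref{e:cone} with
the virtual class multiplied by $\bc(L_\beta)/\ev_1^*\bc(L)$. Put
\[
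 \Delta(h)=\exp\sum_{j\ge0}\frac{\mathsf B_j}{j!}(-z)^{j-1}\mathbf s^{(j)}(h),
 \qquad \mathbf s(h)=-\int_0^h\log(1+h'/\lambda)\,dh',
\]
where $\sum\mathsf B_jy^j/j!=y/(e^y-1)$. By this generating series,
$\Delta(h)/\Delta(h-z)=1+h/\lambda$.

\begin{itemize}
\item[(C3)] (Quantum Riemann--Roch, \cite{CG} and \cite[\S4.1]{CCIT}.)
An element $f$ is on the twisted cone if and only if $\Delta(\rho)^{-1}f$ is on
the cone.
\end{itemize}

Finally we use virtual localization \cite{GP}. If a torus acts on the target,
the virtual class is the sum over the fixed loci of their virtual classes
divided by the Euler classes of their virtual normal bundles. This also holds
for orbifold targets with projective coarse space \cite{AGV,AGOT}.

\subsection{Untwisting}

\begin{proposition}\label{p:untwist}
Let $(A,\mathfrak m)$ be a finite dimensional local $\C$-algebra with Novikov
variables $\bq^\beta$. Put $q^\beta=\bq^\beta\lambda^{-\rho\cdot\beta}$ and
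$u=\lambda+\rho$. Consider a finite sum
\[
 f=\sum_n f_n\,e_n(u),\qquad f_n\in H(X)\otimes A[z^{\pm1}],\qquad
 f_n\equiv\delta_{n,0}\pmod{\mathfrak m}.
\]
If the expansion of $f$ in $1/\lambda$ is on the twisted cone, then
$\sum_n f_n\lambda^n$ is on the cone.
\end{proposition}

\begin{proof}
Let $R\subset A(\!(\lambda^{-1})\!)$ be the ring generated by
$A[\![\lambda^{-1}]\!]$ and $\lambda^N\mathfrak m$, with $N$ so large that all
$q^\beta$ and all $f_n\lambda^n$ are defined over $R$. It is local, finite over
$\C[\![\lambda^{-1}]\!]$, and stable under $\lambda\p_\lambda$. We work over $R$.

\emph{Step 1: Removing the twist.}
The sums $\sum_{c=0}^{\nu-1}c^k$ are polynomials in $\nu$, so
\[
 E_\nu=\exp\Big(-\sum_{k\ge1}\frac{z^k}{k\lambda^k}\sum_{c=0}^{\nu-1}c^k\Big)
\]
is a power series in $z/\lambda$ with coefficients in $\C[\nu]$. It satisfies
$E_0=1$ and $E_{\nu+1}=(1-\nu z/\lambda)E_\nu$. Hence
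$E_\nu=\Delta(0)/\Delta(-\nu z)$ for integers $\nu\ge0$, and therefore
identically in $\nu$. The scalar $\Delta(0)$ has no negative powers of $z$. By
(C3) and the recursion for $E_\nu$, the element
\[
 G:=E_{-\rho/z}\,f=\sum_n f_n\lambda^nE_{n-\rho/z}
\]
is on the cone.

\emph{Step 2: A flow along the cone.}
Put
\[
 \nabla=z\p_\lambda-\rho/\lambda,\qquad K=e^\nabla-1-\nabla,\qquad
 G_y=e^{yK/z}G .
\]
We claim that $G_y$ is on the cone over $R[\![y]\!]$. Suppose that this holds
modulo $y^j$, so that $G_y=M(\sigma)w$ modulo $y^j$. By (C1) and the definition
of $q^\beta$,
\[
 \nabla\circ M(\sigma)
 =M(\sigma)\circ\big(z\p_\lambda+(\p_\lambda\sigma-\rho/\lambda)*_\sigma\big).
\]
Thus $\nabla$ and $K$ preserve $M(\sigma)\cH_+$. Since $\p_yG_y=z^{-1}KG_y$,
(C2) gives $\p_y\cE(G_y)=0$ modulo $y^j$. So $\cE(G_y)=0$ modulo $y^{j+1}$, and
the claim follows by induction.

As $K^jG\in\lambda^{-2j}\cH$, the series $G_y$ is defined over
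$R[\![y\lambda^{-2}]\!]$. We may therefore set $y=\lambda$, and $G_\lambda$ is
on the cone.

\emph{Step 3: Evaluating $G_\lambda$.}
We have $\nabla=\lambda^{\rho/z}\circ z\p_\lambda\circ\lambda^{-\rho/z}$. So the
desired equality $G_\lambda=\sum f_n\lambda^n$ follows by substituting
$\nu=n-\rho/z$ in the identity
\begin{equation}\label{e:umbral}
 \sum_{j\ge0}\frac{\lambda^j}{j!\,z^j}
 \big(e^{z\p_\lambda}-1-z\p_\lambda\big)^j(\lambda^\nu E_\nu)=\lambda^\nu .
\end{equation}
After division by $\lambda^\nu$, the left side is a power series in $z/\lambda$
with coefficients in $\C[\nu]$. It is thus enough to prove \eqref{e:umbral} for
integers $\nu\ge0$. Their generating series
\[
 \sum_{\nu\ge0}\lambda^\nu E_\nu\,\frac{\xi^\nu}{\nu!}=(1+\xi z)^{\lambda/z}
\]
is an eigenfunction of $z\p_\lambda$ with eigenvalue $\log(1+\xi z)$. The
operator in \eqref{e:umbral} multiplies it by
$e^{\lambda\xi}(1+\xi z)^{-\lambda/z}$. The result is $e^{\lambda\xi}$, as
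required.
\end{proof}

\section{The master space and the $I$ functions}\label{s:master}

We return to the flop. We construct $W$, lift cohomology classes to it, and
obtain $I$ and $I'$ from its $J$ function.

\subsection{Construction of the master space}
We first recall the local form of the flop.

\begin{lemma}\label{l:local}
Locally over $\bar X$, in the analytic topology near a point of $S$, we have
\[
 X=\C^{\dim S}\times\{(v,v')\in\C^{r+1}\times\C^{r+1}:v\ne0\}/\C^\times ,
\]
where $v$ has weight $1$ and $v'$ has weight $-1$. The flop $X'$ is given by
$v'\ne0$. A line bundle on $X$ of degree zero on $\ell$ descends to $\bar X$.
\end{lemma}

\begin{proof}
A fiber $P^r$ has conormal bundle
$N^*=\mathscr O^{\dim S}\oplus\mathscr O(1)^{r+1}$ in $X$. So
$\mathrm{Sym}^nN^*\otimes\mathscr O(j)$ has no higher cohomology for $j\ge-1$.
By the theorem on formal functions, $R^i\psi_*\mathscr O=0$ for $i>0$. The
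exponential sequence then shows that line bundles on the germ of $X$ along $P^r$
are classified by their degree. This gives the last assertion.

The same vanishing shows that for $j\ge-1$, sections of $\mathscr O(j)$ on the
first order neighborhood of $P^r$ extend to the germ. Extend the homogeneous
coordinates $v_i$, a basis $v'_i$ of $H^0(N^*(-1))$, and a basis of sections of
the trivial summand of $N^*$. The resulting map to the model is the identity on
$P^r$ and an isomorphism on conormal bundles. It is therefore an isomorphism of
germs.
\end{proof}

Fix a line bundle $L$ on $X$ with $m:=L\cdot\ell>0$. Let $L'$ be the inverse of
its proper transform on $X'$, so that $L'\cdot\ell'=m$. Put $\rho=c_1(L)$ and
$\rho'=c_1(L')=-\T\rho$. Define
\[
 \bar W=\mathrm{Proj}_{\bar X}\bigoplus_{n\ge0}\ \bigoplus_{|j|\le n}
 \psi_*(L^j)\,s^{n-j}s'^{\,n+j},
\]
and let $T=\C^\times$ scale $s$. Over $\bar X\setminus S$ this is a
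$P^1$-bundle. In the local model, $\psi_*L^j$ consists of the functions of
weight $mj$. So the algebra is generated by $ss'$ and the monomials
$v^{\mathbf i}s'^{\,2}$, $v'^{\,\mathbf i}s^2$ with $|\mathbf i|=m$. Hence
$\bar W$ is projective, and it is locally the coarse space of
\begin{equation}\label{e:W}
 \C^{\dim S}\times
 \big[\{(v,v',s,s'):(v,s)\ne0,\ (v',s')\ne0,\ (s,s')\ne0\}/(\C^\times)^2\big].
\end{equation}
Here the weights of $v,v',s,s'$ are $(1,0)$, $(-1,0)$, $(m,1)$, $(0,1)$.

The only nontrivial stabilizer in \eqref{e:W} is $\mu_m$, along $v=v'=0$. Let
$W$ be the canonical smooth orbifold with coarse space $\bar W$
\cite[Proposition~2.8]{Vi}. It is given locally by \eqref{e:W}, and it inherits
the $T$ action and the invariant map $\pi\colon W\to\bar X$. If $m=1$, it is a
smooth projective variety.

Write $H_T(\mathrm{pt})=\C[\lambda]$. We read off the following properties.
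\begin{itemize}
\item[(W1)] The fixed components are $X=\{s=0\}$, $X'=\{s'=0\}$, and the
$\mu_m$-gerbe $\cS=\{v=v'=0\}$ over $S$. The total spaces of $L$ and $L'$ are
invariant neighborhoods of $X$ and $X'$. The equivariant normal classes are
\[
 u=\lambda+\rho,\qquad u'=-\lambda+\rho' .
\]
\item[(W2)] The $m$-fold cover of $T$ acts trivially on $\cS$. The normal bundle
of $\cS$ is $N_+\oplus N_-$, where $N_\pm$ has rank $r+1$ and weight $\pm1$ for
this cover.
\item[(W3)] The orbit leaving a point of $X$ ends on $\cS$ if the point is in
$Z$, and on $X'$ otherwise.
\item[(W4)] $c_1(W)=[X]+[X']+\pi^*\bar c_1$, where $\psi^*\bar c_1=c_1(X)$. It
suffices to check this for the line bundles away from $\pi^{-1}(S)$, which has
codimension $r+1\ge2$.
\end{itemize}

\begin{notations}\label{n:var}
Choose an ample divisor class $\omega$ on $\bar X$, and omit its pullbacks from
the notation. Put
\[
 D=[X]+\omega,\qquad D'=[X']+\omega,\qquad \eta=D+D'\in H^2_T(W).
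\]
We take $\omega$ so positive that $\omega+\rho$, $\omega+\rho'$ and $\eta$ are
ample on $X$, $X'$ and $\bar W$. Then $D$ and $D'$ are nef. For a curve class
$\delta$ on $W$ we write
\begin{equation}\label{e:q}
 \bar\delta=\pi_*\delta,\qquad a=D\cdot\delta,\qquad a'=D'\cdot\delta,\qquad
 \bq^\delta=Q^{\bar\delta}(px)^a(p'/x)^{a'}.
\end{equation}
Here $Q$ is the Novikov variable of $\bar X$, and $p,p',x$ are independent
variables. A curve with $a'=0$ has no component in $X'$, so it is disjoint from
$X'$ and has $\bar\delta=0$.

Everything is symmetric under the exchange of primed and unprimed objects,
together with $\lambda\mapsto-\lambda$ and $x\mapsto x^{-1}$.
\end{notations}

\subsection{Lifting of cohomology classes}

\begin{lemma}\label{l:lift}
There is a degree preserving linear map $H(X)\to H_T(W)$,
$\alpha\mapsto\tilde\alpha$, such that $\tilde1=1$,
$\tilde\alpha|_X=\alpha$, $\tilde\alpha|_{X'}=\T\alpha$, and
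$\tilde\alpha|_\cS\in H(S)[\lambda]$ has degree at most $r$ in $\lambda$.
\end{lemma}

\begin{proof}
Let $b\colon\tilde W\to W$ be the blowup along $\{v=0\}$, the component of
$\pi^{-1}(S)$ which meets $X'$. The rational map $\psi^{-1}\pi$ becomes a
$T$-invariant morphism $g\colon\tilde W\to X$. Put $\tilde\alpha=b_*g^*\alpha$.

The center misses $X$, so $\tilde\alpha|_X=\alpha$. It meets $X'$ transversally
along $Z'$, so $b^{-1}(X')=Y$ and $\tilde\alpha|_{X'}=\phi'_*\phi^*\alpha$.
Finally, $b^{-1}(\cS)$ is a fixed component of codimension $r+2$. If $N$ is its
normal bundle, localization gives
\begin{equation}\label{e:liftS}
 \tilde\alpha|_\cS=e_T(N_+\oplus N_-)\;b_*\big(g^*\alpha/e_T(N)\big).
\end{equation}
The restriction of $g^*\alpha$ does not involve $\lambda$. So the degree in
$\lambda$ is at most $(2r+2)-(r+2)=r$.
\end{proof}

\subsection{The $I$ functions}
Let $\tau$ be a formal general element of $H(X)$, let $t$ be a formal variable,
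and put $\theta=\tilde\tau+t\eta$. Let $J^W(\theta)$ be the equivariant $J$
function of $W$ with Novikov variables $\bq^\delta$. Here and below, all
markings are untwisted.

\begin{lemma}\label{l:loc}
The restriction $J^W|_X$ satisfies the equation of the twisted cone, with
$q^\beta=\bq^\beta\lambda^{-\rho\cdot\beta}$. It has a unique expansion
\[
 J^W|_X=\sum_\delta\sum_{n\ge-a}\bq^\delta f_{\delta,n}\,e_n(u),\qquad
 f_{\delta,n}\in H(X)[z^{\pm1}][\![\tau,t]\!],
\]
in which finitely many $n$ occur for each $\delta$ and each monomial in
$\tau,t$.
\end{lemma}

\begin{proof}
Compute $zJ^W|_X$ by localization. Only the fixed loci with first marking in $X$
contribute, each by $u$ times a pushforward to $X$. They are of two kinds.

(a) The component through the first marking is not mapped into $X$. It then
covers an orbit closure with some degree $c$, totally ramified at the marking.
Its $D$-degree is $c$, so $1\le c\le a$. The $c$-th power of the tangent line at
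the marking is identified with the normal line of $X$, so $\psi_1=-u/c$.
Together with the term $\theta$, these loci contribute
\[
 \bt(z)=\theta|_X+\sum_\delta\bq^\delta\sum_{c=1}^a\frac{\gamma_{\delta,c}}{u+cz},
 \qquad \gamma_{\delta,c}\in H(X)[\lambda^{\pm1}][\![\tau,t]\!].
\]

(b) The first marking lies on a maximal connected subcurve mapped into $X$. This
is a stable map to $X$ of some class $\beta$, and it contributes
$1/e_T(L_\beta)$. Each of its other special points is a marking or carries a
curve of kind (a). The factor for gluing and smoothing such a node is the factor
$u/(z-\psi_1)$ of kind (a), with $-\psi_i$ in place of $z$. So the $i$-th special
point receives the insertion $\bt(-\psi_i)$. Since
\[
 u/e_T(L_\beta)=\lambda^{-\rho\cdot\beta}\,\bc(L_\beta)/\bc(L),
\]
we obtain the equation of the twisted cone.

Now take the degree $\delta$ part of $J^W|_X$, and in it the coefficient of a
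monomial in $\tau,t$. Multiply it by $1/e_{-a}(u)=\prod_{c=1}^a(u+cz)$. The
classes $\psi_i$ in (b) are nilpotent, so the product lies in
$H(X)[\lambda^{\pm1},z^{\pm1}]$. By the definition of $J^W$, its expansion in
$1/z$ has coefficients polynomial in $\lambda$. Hence it lies in
$H(X)[u,z^{\pm1}]$. The expansion follows, because $e_n/e_{-a}$ is a monic
polynomial in $u$ of degree $n+a$ for each $n\ge-a$.
\end{proof}

\begin{definition}
Let $f'_{\delta,n}$ be the corresponding coefficients of $J^W|_{X'}$ with
respect to $e_n(u')$. We put
\[
 I(\theta)=e^{p/z}\sum_{\delta,n}\bq^\delta f_{\delta,n}\,p^n,\qquad
 I'(\theta)=e^{p'/z}\sum_{\delta,n}\bq^\delta f'_{\delta,n}\,p'^{\,n}.
\]
\end{definition}

Since $n\ge-a$, the series $I$ is defined over the ring
\[
 \Lambda=\C[\![Q,p,x,p'/x,\tau,t]\!]\subset\C(\!(x)\!)[\![Q,p,p',\tau,t]\!].
\]
Likewise $I'$ is defined over a subring of
$\C(\!(x^{-1})\!)[\![Q,p,p',\tau,t]\!]$. By (W4), both are homogeneous for a
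grading in which $z,p,p'$ have degree $1$ and $x$ has degree $0$. So only
finitely many powers of $z$ accompany a given monomial in $Q,p,p',\tau,t$.

The divisor equation says that $z\p_t$ multiplies the degree $\delta$ part of
$J^W|_X$ by $u+2\omega+(a+a')z$. Since $ue_n=e_{n+1}+nze_n$, we get
$z\p_tI=(2\omega+zp\p_p+zp'\p_{p'})I$. That is,
\begin{equation}\label{e:div}
 I(\tilde\tau+t\eta)
 =e^{2t\omega/z}\,I(\tilde\tau)\big|_{p\mapsto e^tp,\ p'\mapsto e^tp'} .
\end{equation}
The same formula holds for $I'$.

We take as Novikov variables of $X$ and $X'$
\begin{equation}\label{e:nov}
\begin{aligned}
 q^\beta&=\bq^\beta p^{-\rho\cdot\beta}
   =Q^{\bar\beta}(pp')^{\omega\cdot\bar\beta}x^{\rho\cdot\beta},\\
 q^{\beta'}&=\bq^{\beta'}p'^{\,-\rho'\cdot\beta'}
   =Q^{\bar\beta'}(pp')^{\omega\cdot\bar\beta'}x^{-\rho'\cdot\beta'} .
\end{aligned}
\end{equation}
In particular $q^\ell=x^m$ and $q^{\ell'}=x^{-m}$. For $\alpha\in H(X)$, let
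$\p_\alpha$ denote differentiation in $\tau$, and put
\[
 \bI\alpha=z\p_\alpha I(\tilde\tau),\qquad \bI'\alpha=z\p_\alpha I'(\tilde\tau).
\]
A subscript $0$ will mean the value at $Q=p=p'=\tau=0$. The variable $x$ is
kept.

\begin{theorem}[$I$ functions]\label{t:I}
The series $I$ and $I'$ are on the cones of $X$ and $X'$. There are
factorizations
\[
 \bI=M(\sigma)B,\qquad \bI'=M'(\sigma')B',
\]
where $B$, $B'$ have no negative powers of $z$, and
\[
 \sigma_0=0,\quad(\p_\alpha\sigma)_0=B_0\alpha=\alpha;\qquad
 \sigma'_0=0,\quad(\p_\alpha\sigma')_0=B'_0\alpha=\T\alpha .
\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{p:untwist} to $J^W|_X$ over the finite dimensional
truncations of the ring $\C[\![Q,px,p'/x,\tau,t]\!]$. We find that
$\sum\bq^\delta f_{\delta,n}\lambda^n$ satisfies \eqref{e:cone} coefficient by
coefficient. Replacing $\lambda$ by $p$ is injective on monomials, so it gives a
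point on the cone over $\Lambda$. Multiplication by $e^{p/z}$ preserves the
cone. Thus $I(\tilde\tau)=M(\sigma)w$ by (C2), and (C1) gives $\bI=M(\sigma)B$
with
\begin{equation}\label{e:B}
 B\alpha=\p_\alpha\sigma*_\sigma w+z\p_\alpha w .
\end{equation}

We claim that
\begin{equation}\label{e:init}
 \bI_0\alpha=\alpha+O(z^{-1}),\qquad I_0=\bI_01=1+O(z^{-2}).
\end{equation}
The equality $I=\bI1$ is the string equation on $W$. Let $\alpha$ be
homogeneous. The class $\delta=0$ contributes $\alpha$ to $\bI_0\alpha$. The
other contributions have $a'=0$ and $n=-a<0$. Such a contribution is the
coefficient of $e_{-a}(u)$ in
\[
 \ev_{1*}\Big(\frac{\ev_2^*\tilde\alpha}{z-\psi_1}
 \cap[\Mbar_{0,2}(W,\delta)]^{\vir}\Big)\Big|_X .
\]
It has total degree $\deg\alpha$. It is obtained by multiplying by
$\prod_{c=1}^a(u+cz)$ and setting $u=-az$, so only loci of kind (a) with $c=a$
contribute.

On such a locus the first component carries all the degree, and by stability it
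is the whole curve. It misses $X'$, so by (W3) it joins a point of $Z$ to the
point of $\cS$ with the same image in $S$. The second marking lies at the latter
point. Write $\tilde\alpha|_\cS=\sum_{j\le r}\alpha_j\lambda^j$. The term
$\alpha_j\lambda^j$ gives classes pushed forward from multiples of
$\psi^*\alpha_j$ on $Z$. These have degree at least $r+1+\deg\alpha-j$, so by
homogeneity this term is $O(z^{j-r-1})$. Since $j\le r$, and $j=0$ when
$\alpha=1$, the claim follows.

By \eqref{e:init}, $w_0=M(\sigma)_0^{-1}I_0=1+O(z^{-1})$, so $w_0=1$. The
coefficient of $z^{-1}$ in $I_0$ now gives $\sigma_0=0$. In the same way
$B_0=\Id$, and then \eqref{e:B} gives $(\p_\alpha\sigma)_0=\alpha$. The proof
for $X'$ is identical, starting from $\tilde\alpha|_{X'}=\T\alpha$.
\end{proof}

\begin{remark}\label{r:FT}
The substitution defining $I$ is the discrete Fourier transform of \cite{Ir2},
because
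\[
 \sum_{k\in\Z}p^k\,\frac{e_n(u+kz)}{\prod_{c=1}^k(u+cz)}\bigg|_{u=0}
 =\sum_{k\in\Z}p^ke_{n-k}(0)=p^ne^{p/z}.
\]
\end{remark}

\section{Analytic continuation via residues}

This section compares $I$ with $I'$ and deduces Theorem~\ref{t:main}.

\begin{definition}
Let $\mathscr R=\C[x^{\pm1},(1-\epsilon x^m)^{-1}]$. For $g\in\C(\!(x)\!)$ and
$g'\in\C(\!(x^{-1})\!)$ we write $g\cong g'$ if they are the two expansions of
one element of $\mathscr R$. For matrices, and for series in further variables,
$\cong$ is meant coefficient by coefficient.
\end{definition}

This relation respects sums and products. It holds as soon as the bilateral
series $g-g'$ is killed by some power $(1-\epsilon x^m)^N$. Indeed, the series
$(1-\epsilon x^m)^Ng=(1-\epsilon x^m)^Ng'$ is then bounded on both sides, so it
is a Laurent polynomial.

\subsection{The residue identity}\label{s:res}

\begin{theorem}[Residue identity]\label{t:res}
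For two independent copies $\theta_1$, $\theta_2$ of $\theta$,
\[
 \big(I(\theta_1),I(\theta_2)\big)_X\cong\big(I'(\theta_1),I'(\theta_2)\big)_{X'} .
\]
\end{theorem}

\begin{proof}
For $k\in\Z$, let $W_k\to P^1$ be the $W$-bundle with transition function
$y_0=\zeta^k\cdot y_\infty$, where $\zeta$ is the coordinate on $P^1$. The
rotation of $P^1$, with weight $z$ at $0$, lifts to $W_k$ so as to fix the fiber
over $\infty$. Then $T\times\C^\times$ acts on that fiber through the parameter
$\lambda$, and on the fiber over $0$ through $\lambda+kz$. We place $\theta_1$
on the fiber over $0$ and $\theta_2$ on the fiber over $\infty$. Writing
$\iota_0$, $\iota_\infty$ for the inclusions, put
\[
 \Theta=\frac{\iota_{0*}\theta_1-\iota_{\infty*}\theta_2}{z},\qquad
 \cZ_k=x^{-k}\sum_{\delta,n}\frac{\bq^\delta}{n!}
 \int_{[\Mbar_{0,n}(W_k,\delta)]^{\vir}}\prod_{i=1}^n\ev_i^*\Theta .
\]
The sum is over classes of degree one over $P^1$. The monomial $\bq^\delta$ is
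defined by \eqref{e:q}, using the map $W_k\to\bar X$ and the divisors
$X\times P^1$, $X'\times P^1$.

Let $\Res$ denote the coefficient of $\lambda^{-1}$ in the expansion at
$\lambda=\infty$. The moduli spaces are proper, so the coefficients of $\cZ_k$
lie in $\C[\lambda,z^{\pm1}]$. Hence $\Res\cZ_k=0$.

A fixed stable map consists of a horizontal component, which is the section
through a point of $X$, $X'$ or $\cS$, and of $T$-fixed curves or markings over
$0$ and $\infty$. Accordingly, localization gives
$\cZ_k=\cZ_k^X+\cZ_k^{X'}+\cZ_k^\cS$.

\emph{The contributions of $X$ and $X'$.}
The normal bundle of $X\times P^1$ is $L\boxtimes\mathscr O(k)$. So a section
through a point of $X$ has weight $x^{-k}(px)^k=p^k$, and its normal
deformations have Euler class $\prod_{c=0}^k(u+cz)$. Moving and smoothing a node
over $0$ gives the factor $1/(z(z-\psi_1))$, and a single marking there gives
$\theta_1/z$. The sum over everything lying over $0$ is therefore a $J$ function
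of $W$. The same holds over $\infty$, with $-z$ for $z$. Thus
\[
 \cZ_k^X=p^k\int_X
 \frac{J^W(\theta_1,z)|_{X,\ \lambda\mapsto\lambda+kz}\;\cdot\;J^W(\theta_2,-z)|_X}
 {\prod_{c=0}^k(u+cz)} .
\]
Insert the expansions of Lemma~\ref{l:loc}. The terms with $e_{n_1}$ and
$e_{n_2}$ give
\[
 \frac{\prod_{c=k+1-n_1}^{k}(u+cz)\ \prod_{c=0}^{n_2-1}(u+cz)}{\prod_{c=0}^k(u+cz)}
 =\prod_{c=k+1-n_1}^{n_2-1}(u+cz).
\]
This is a polynomial if $n_1+n_2>k$, and it is $O(\lambda^{-2})$ if $n_1+n_2<k$.
If $n_1+n_2=k$, it is $1/(u+n_2z)$, whose residue is $1$. The factors
$e^{\pm p/z}$ cancel in the pairing, so
\[
 \sum_k\Res\cZ_k^X=\big(I(\theta_1),I(\theta_2)\big)_X .
\]
For $X'$ we replace $(u,k,p)$ by $(u',-k,p')$, and the residue of
$1/(u'+n_2z)$ is $-1$. We conclude that
\begin{equation}\label{e:wall}
 \big(I(\theta_1),I(\theta_2)\big)_X-\big(I'(\theta_1),I'(\theta_2)\big)_{X'}
 =-\sum_{k\in\Z}\Res\cZ_k^\cS .
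\end{equation}
The sums over $k$ make sense, because the exponents of $p$, $p'$ and $x$
determine $k$.

\emph{The contribution of $\cS$.}
A section through $\cS$ has weight $x^{-k}$. Fix a monomial
$Q^{\bar\delta}p^ap'^{\,a'}$ and a monomial in the coordinates of
$\theta_1,\theta_2$. Their coefficient in $\cZ_k^\cS$ is $x^{a-a'-k}$ times a
finite sum of integrals over fixed loci. We compare these for $k$ and $k+m$.

By (W2), $\cS$ sweeps out the same gerbe over $S\times P^1$ in $W_k$ and in
$W_{k+m}$. Its normal bundle changes from $N_+\oplus N_-$ to
$N_+(o)\oplus N_-(-o)$, where $o$ is the fiber over $0$. So the fixed loci and
their virtual classes are the same for $k$ and $k+m$. In the integrands, the
factors from the curves, markings and node over $\infty$ do not change. Those
over $0$ depend on $k$ only through $\lambda+kz$.

The horizontal component $C$ may have orbifold points at its nodes. Its factor
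$1/e(R\Gamma(C,N_+\oplus N_-))$ is multiplied by $e(V_-)/e(V_+)$, where
\[
 V_+=\Gamma\big(C,N_+(o)/N_+\big),\qquad V_-=\Gamma\big(C,N_-/N_-(-o)\big).
\]
Both bundles have rank $r+1$. The equivariant Chern roots of $V_\pm$ are
$\pm(\lambda+kz)/m$ plus terms independent of $\lambda$ and of $k$ in its class
modulo $m$. Therefore
\[
 e(V_-)/e(V_+)=\epsilon\,\kappa(\lambda+kz),\qquad
 \kappa(\lambda)=1+O(\lambda^{-1}).
\]

For $k=k_0+dm$ with $d\in\Z$, each integrand thus has the form
\[
 \epsilon^d\,A_1(\lambda+kz)\,A_2(\lambda)
 \prod_{c=0}^{d-1}\kappa\big(\lambda+(k_0+cm)z\big),
\]
where $A_1$, $A_2$, $\kappa$ are Laurent series in $1/\lambda$ independent of
$d$. In the logarithm of the last product, each power of $1/\lambda$ has as its
coefficient a combination of the power sums $\sum_{c=0}^{d-1}c^i$, which are
polynomials in $d$. The coefficients of $A_1(\lambda+kz)$ are also polynomials
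in $d$. So the residue of the integral is $\epsilon^dP(d)$ for a polynomial $P$.

It follows that each coefficient on the right of \eqref{e:wall} is a finite sum
of series $x^j\sum_{d\in\Z}P(d)(\epsilon x^{-m})^d$. Such a series is killed by
$(1-\epsilon x^m)^{\deg P+1}$.
\end{proof}

\subsection{Birkhoff factorization: The final proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Step 1: Freezing the second argument.}
In Theorem~\ref{t:res} take $\theta_1=\tilde\tau$ and
$\theta_2=\tilde\tau_2+t\eta$. Differentiate in $\tau$ along $\alpha$ and in
$\tau_2$ along $\gamma$, and set $\tau_2=0$. Let $\bI_{[j]}$ be the part of
$\bI|_{\tau=0}$ of total degree $j$ in $p,p'$. By \eqref{e:div},
\[
 \sum_{j\ge0}e^{jt}\big(\bI\alpha,\,e^{2t\omega/z}\,\bI_{[j]}\gamma\big)_X\cong
 \sum_{j\ge0}e^{jt}\big(\bI'\alpha,\,e^{2t\omega/z}\,\bI'_{[j]}\gamma\big)_{X'} .
\]
For a given monomial in $Q,p,p',\tau$, both sides are finite combinations of the
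linearly independent functions $t^ie^{jt}$. The coefficient of each of these
functions is a finite linear combination of Taylor coefficients in $t$. So we
may pick out the term $i=j=0$.

Since $a'=0$ forces $\bar\delta=0$, we have $\bI_{[0]}=\bI_0$, and likewise for
$X'$. Put $M_0=M(0)_0$ and $M'_0=M'(0)_0$. By Theorem~\ref{t:I}, $\bI_0=M_0$ and
$\bI'_0=M'_0\T$. These operators $M_0$, $M'_0$ preserve the pairings, so
\[
 (M_0^{-1}\bI\alpha,\gamma)_X\cong(M_0'^{-1}\bI'\alpha,\T\gamma)_{X'} .
\]
The value at $Q=p=p'=\tau=0$ gives
$(\alpha,\gamma)_X=(\T\alpha,\T\gamma)_{X'}$. Hence $\T$ is injective. The
inverse flop gives the opposite inequality of dimensions, so $\T$ is an
isometry. Using it to identify $H(X')$ with $H(X)$, we obtain
\[
 UB\cong U'B',\qquad\text{where}\quad
 U=M_0^{-1}M(\sigma),\quad U'=M_0'^{-1}M'(\sigma').
\]

\emph{Step 2: Separating the factors.}
Let $U_\mu$ and $B_\mu$ be the coefficients of a monomial $\mu$ in
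$Q,p,p',\tau$. Since $\sigma_0=0$ and $c_1(X)\cdot\ell=0$, the dimension axiom
shows that each $U_\mu$ involves finitely many powers of $z$. The same is then
true of $B=M(\sigma)^{-1}\bI$.

Both $U$ and $B$ have constant term $\Id$. For $\mu\ne1$,
\[
 U_\mu+B_\mu=(UB)_\mu
 -\sum_{\mu_1\mu_2=\mu,\ \mu_1,\mu_2\ne1}U_{\mu_1}B_{\mu_2}.
\]
On the left, $U_\mu$ has only negative powers of $z$ and $B_\mu$ has none. The
same recursion holds for $X'$, so induction on $\mu$ gives $U\cong U'$ and
$B\cong B'$.

\emph{Step 3: Inverting the mirror map.}
Let $\Phi_0$ and $\Phi'_0$ be the coefficients of $z^{-1}$ in $M_0$ and $M'_0$.
By (C1), the coefficient of $z^{-1}$ in $U\cong U'$ reads
\begin{equation}\label{e:hess}
 \Phi(\sigma)-\Phi_0\cong\Phi'(\sigma')-\Phi'_0 .
\end{equation}
Applying both sides to $1$ gives $\sigma\cong\sigma'$. So $\sigma$ and $\sigma'$
are expansions of one series with coefficients in $\mathscr R$. By
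Theorem~\ref{t:I}, this series vanishes at $Q=p=p'=\tau=0$, and its Jacobian in
$\tau$ is the identity there. Substituting it for $\tau$ is thus an automorphism
of $\mathscr R[\![Q,p,p',\tau]\!]$. The inverse automorphism turns
\eqref{e:hess} into
\[
 \Phi(\tau)-\Phi_0\cong\Phi'(\tau)-\Phi'_0 .
\]
Differentiate $n-2\ge1$ times at $\tau=0$ and use \eqref{e:nov}. For each class
$\bar\beta$ on $\bar X$ we get
\begin{equation}\label{e:final}
 \sum_{\beta\mapsto\bar\beta}
 \langle\alpha_1,\dots,\alpha_n\rangle^X_\beta\,x^{\rho\cdot\beta}\cong
 \sum_{\beta'\mapsto\bar\beta}
 \langle\T\alpha_1,\dots,\T\alpha_n\rangle^{X'}_{\beta'}\,x^{-\rho'\cdot\beta'} .
\end{equation}

By Lemma~\ref{l:local}, a class $\beta$ is determined by $\bar\beta$ and
$\rho\cdot\beta$, and similarly on $X'$. The isometry $\T$ preserves pullbacks
from $\bar X$ and sends $\rho$ to $-\rho'$. So $\T\beta$ lies over $\bar\beta$,
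and $-\rho'\cdot\T\beta=\rho\cdot\beta$. The terms of \eqref{e:final} with
exponent congruent to $\rho\cdot\beta$ modulo $m$ are therefore those of the
classes $\beta+d\ell$ and $\T\beta-d\ell'$. Since
\[
 \mathscr R=\bigoplus_{j=0}^{m-1}x^j\,\C[q^{\pm1},(1-\epsilon q)^{-1}],\qquad q=x^m,
\]
we may extract these terms from both sides. This proves the theorem.
\end{proof}

\section{An example: the extremal invariants}

The proof did not need the extremal invariants, but the residue identity
computes them. This gives a check on the signs. Assume that $m=1$, so that
$\cS=S$. At $Q=p=p'=0$ we have
\[
 \cZ_k^\cS=x^{-k}\int_S
 \frac{e^{(\theta_1(\lambda+kz)-\theta_2(\lambda))/z}}
 {e\big(R\Gamma(P^1,N_+(k)\oplus N_-(-k))\big)} .
\]
Apply $z\p_{\alpha_1}z\p_{\alpha_2}$ to the first argument of \eqref{e:wall} and
$-z\p_{\alpha_3}$ to the second. Set $\theta_1=\theta_2=0$, and then $z=0$. By
Theorem~\ref{t:I} and (C1), the pairing on $X$ becomes
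$(\alpha_1*\alpha_2,\alpha_3)_X$, and similarly on $X'$. The coefficient of
$x^d$ gives, for every $d\in\Z$,
\[
 \langle\alpha_1,\alpha_2,\alpha_3\rangle^X_{d\ell}
 -\langle\T\alpha_1,\T\alpha_2,\T\alpha_3\rangle^{X'}_{-d\ell'}
 =-\Res\int_S\tilde\alpha_1\tilde\alpha_2\tilde\alpha_3\,
 \frac{e_T(N_+)^{d-1}}{e_T(N_-)^{d+1}} .
\]
For $d>0$ and $d<0$ this gives the extremal invariants of $X$ and of $X'$. For
$d=0$ it gives the defect of the cup product.

Suppose that $S$ is a point, and let $h$ be the hyperplane class of $Z=P^r$.
Take $\alpha_i|_Z=h^{j_i}$ with $j_i\le r$ and $j_1+j_2+j_3=2r+1$. Then
$e_T(N_\pm)=(\pm\lambda)^{r+1}$, and \eqref{e:liftS} gives
$\tilde\alpha_i|_S=(-\lambda)^{j_i}$. The right side equals $\epsilon^{d-1}$. So
the extremal series of $X$ is $q/(1-\epsilon q)$, and the triple product
increases by $(-1)^r$ under $\T$. Both values agree with \cite{LLW,LLW1}.

\end{document}
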